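\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Tame equivalence problem]{Tame equivalence problem for polynomial algebras of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field of algebraic numbers. We prove that equivalence of two polynomials in $K[x,y,z]$ under a tame automorphism is decidable. Algorithms in two variables are due to Wightwick, to Makar-Limanov, Shpilrain, and Yu, and to Drensky and Yu. The last of these rests on an argument of Lane, by which the degree of a polynomial first falls and then rises along a reduced product of automorphisms. We carry this argument to three variables, with the total degree replaced by a minimum of weighted degrees, and obtain a peak reduction theorem for the tame group.
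\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$. An automorphism of $K[x_1,\ldots,x_n]$ is tame if it is a product of affine and triangular automorphisms. Two polynomials are tamely equivalent if a tame automorphism sends one to the other. For $n=2$ all automorphisms are tame by the Jung--van der Kulk theorem, and deciding tame equivalence is the automorphic equivalence problem, see Problem 1 in the survey of Shpilrain and Yu \cite{SY}. It was solved by Wightwick \cite{W} over $\mathbb C$ and by Makar-Limanov, Shpilrain, and Yu \cite{MSY} over algebraically closed constructive fields.

Drensky and Yu \cite{DY1} simplified the solution and extended it to the free associative algebra of rank two, using an idea of Lane. A count of the factors of a leading form shows that, along a reduced product of automorphisms, the degree cannot fall once it has stopped falling. Thus only finitely many shapes of products matter, and each gives a system of algebraic equations.

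In three variables Shestakov and Umirbaev \cite{SU} showed how to decide whether a given automorphism is tame, and proved that the Nagata automorphism is not. Kuroda reworked their theory \cite{K1} and recently proved the latter result in characteristic $p\geq7$ \cite{K2}. Umirbaev and Yu \cite{UY} showed that the nonlinear Nagata coordinates are wild. For algorithms concerning coordinates of $K[z][x,y]$ see \cite{DY2}. To our knowledge, no algorithm for the tame equivalence of arbitrary polynomials was known. Here the tame group acts naturally on a two-dimensional space rather than a tree \cite{LP}, and polynomials such as $xz+y^k$ and $xyz+x^2+y^2+z^2$ are fixed by arbitrarily long products of automorphisms.

In this paper we solve the tame equivalence problem in three variables over $\overline{\mathbb Q}$ (Theorem \ref{main}). The height of a polynomial is the minimum of its weighted degrees over all nonnegative weights with sum $1$. A version of Lane's count gives peak reduction for the height (Theorem \ref{peak}). It remains to compare polynomials of minimal height. Long products then occur only in connection with the leading forms $(xz+y^k)^m$ and $(xyz)^m$, or with zero weights. For the two leading forms we apply Lane's argument again, to the error term of an approximate $m$-th root. Zero weights lead, in one subcase, to a Pell equation over $K[z]$. This is the only place where we need $K=\overline{\mathbb Q}$. We do not treat equivalence under wild automorphisms.

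Our spaces of weighted degrees are those of Lamy and Przytycki \cite{LP}, with zero weights allowed. The height is an analogue at infinity of the Newton distance of Varchenko \cite{V}. Proposition \ref{local} was suggested by the Koll\'ar--Shokurov connectedness principle, although its proof is elementary. Approximate roots are due to Abhyankar and Moh \cite{AM}.

\section{Preliminaries}

Let $R=K[x_1,\ldots,x_n]$, $n=2,3$, and fix $0\neq u\in R$. A {\it frame} is an ordered system $f=(f_1,\ldots,f_n)$ of generators of $R$. A {\it move} permutes the entries, multiplies one by a nonzero scalar, or adds to one a scalar multiple of a monomial in the others. A frame is tame if it is obtained from $(x_1,\ldots,x_n)$ by moves. So $u$ and $v$ are tamely equivalent if and only if $u=v(f)$ for a tame frame $f$.

For $w\in\mathbb R^n$ put $|w|=\sum w_i$, and let $\deg_{f,w}$ be the degree in which $f_i$ has weight $w_i$. We write $f\sim_wg$ if $\deg_{f,w}=\deg_{g,w}$. This is equivalent to
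\[
\deg_{f,w}g_i\leq w_i,\quad \deg_{g,w}f_i\leq w_i,\quad i=1,\ldots,n,
\]
a closed convex condition on $w$. Let $G_w$ be the group of automorphisms preserving $\deg_{(x_1,\ldots,x_n),w}$, and let $\Delta=\{w\geq0:|w|=1\}$. A {\it point} is a pair $(f,w)$, $w\in\Delta$, taken up to $\sim_w$ and simultaneous permutations. We say that $f$ {\it contains} this point. The point is {\it inner} if all $w_i>0$. The {\it height} of $u$ in $f$ is
\[
h(f)=\min_{w\in\Delta}\deg_{f,w}u,
\]
and $Z(f)$ is the convex set on which the minimum is attained.

\begin{lemma}\label{basic}
{\rm(i)} If $w>0$ and $f\sim_wg$, then $f$ and $g$ are connected by moves through frames $\sim_wf$.

{\rm(ii)} The set of possible heights is well ordered.
\end{lemma}

\begin{proof}
(i) Each $g_i$ is a linear form in the $f_j$ of weight $w_i$, plus a polynomial of degree $\leq w_i$ in the lighter $f_j$. The linear blocks are invertible. We pass from $f$ to $g$ block by block, starting with the heaviest.

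(ii) By Helly's theorem a height equals $\min_{\Delta}\max_i\langle w,e_i\rangle$ for $n$ exponent vectors $e_i\in\mathbb N^n$. This is nondecreasing in all exponents, so Dickson's lemma excludes an infinite decreasing sequence.
\end{proof}

The next lemma is our form of Lane's count, compare Propositions 1 and 9 in \cite{DY1}.

\begin{lemma}\label{lane}
If $f,g$ differ by a move and $h(f),h(g)\leq\kappa$, then they contain a common point at which $u$ has degree $\leq\kappa$.
\end{lemma}

\begin{proof}
We may assume that $f_1=x$ and $g_1=x+\zeta M$, where $M$ is a monomial in the other entries. Take $w\in Z(f)$, $w'\in Z(g)$. If $w(M)\leq w_1$ or $w'(M)\leq w'_1$, we are done. Otherwise rescale so that $w(M)-w_1=w'(M)-w_1'=1$, and obtain $\tilde w,\tilde w'$ by adding $1$ to the first weights. Let $t$ equal $\tilde w/\tilde w_1$ on $x$ and on the variables of $M$, and $0$ elsewhere. Then $0\leq t\leq\tilde w$, $t(x)=t(M)=1$ and $|t|\leq2$. So $w''=\tilde w+\tilde w'-t$ satisfies $w''\geq0$, $|w''|\geq|w|+|w'|$ and $f\sim_{w''}g$.

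Split $u$ into maximal parts $P$ of the form (monomial)$\cdot$(Laurent polynomial in $x/M$). They are the same for both frames. Since $\ord_xP+\ord_{g_1}P\leq\deg_xP\leq\deg_{f,t}P$, we have
\[
\deg_{f,w''}P\leq\deg_{f,w}P+\deg_{g,w'}P\leq\kappa(|w|+|w'|)\leq\kappa|w''|.\qedhere
\]
\end{proof}

\begin{lemma}\label{root}
Let $\nu=\deg_{f,w}$, $w>0$. Let the leading form of $u$ be $\bar Q^m$, $\bar Q\notin K$, and let $X$ be the leading monomial of $\bar Q$ for some monomial order. There is a unique expansion
\begin{equation}\label{exp}
u=Q^m+\sum_{l\leq m-2}u_lQ^l
\end{equation}
in which $Q$ has leading form $\bar Q$ and no monomial of any $u_l$ is divisible by $X$. The number $\gamma=\max\nu(u_l)/(m-l)$, possibly $-\infty$, is less than $\nu(Q)$. This number, and the classes modulo $\bar Q$ of the components of degree $(m-l)\gamma$ of the $u_l$, depend only on $\nu$ and $\bar Q$.
\end{lemma}

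\begin{proof}
For any $Q$ with leading form $\bar Q$, division expands every $P$ uniquely as $\sum P_lQ^l$, with $P_l$ free of multiples of $X$ and $\nu(P_lQ^l)\leq\nu(P)$. For $P=u$ we get $u_m=1$ and $\nu(u_l)<(m-l)\nu(Q)$ for $l<m$. Replacing $Q$ by $Q+r$, $\nu(r)<\nu(Q)$, changes $u_{m-1}$ by $-mr$ plus terms of lower degree. This gives existence, by iteration, and uniqueness.

Let $u=F(Q)=F'(Q+r)$, $F,F'\in R[T]$, be two such expansions for different $f,X$, with $\gamma\geq\gamma'$. Give $T$ the weight $t=\max(\gamma,\nu(r))<\nu(Q)$. The polynomial $F(T)-F'(T+r)$ has degree $\leq mt$ and is divisible by $T-Q$. So its component of degree $mt$ is divisible by $\bar Q$. The coefficient of $T^{m-1}$ shows that $\nu(r)<t$, and the other coefficients give the required congruences. A nonzero form free of multiples of $X$ is not divisible by $\bar Q$, hence $\gamma'=\gamma$.
\end{proof}

\begin{lemma}\label{plane}
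Let $P\in K[y,z]$ not be a polynomial in a coordinate. If $\psi\in\operatorname{Aut}K[y,z]$ and $\deg P,\deg\psi P\leq d$, then $\deg\psi\leq d^{2d}$.
\end{lemma}

\begin{proof}
By \cite[Corollaries 2 and 10]{DY1}, along the canonical factorization of $\psi$ the degree strictly falls, stays constant at most once, and then strictly rises. So there are at most $2d$ nonaffine triangular factors, and all intermediate degrees are $\leq d$. A factor $y\mapsto\zeta y+S(z)$ acts on a polynomial involving $y$, and the second highest coefficient in $y$ shows that $\deg S\leq d$.
\end{proof}

In algorithmic statements $K$ is constructive. The solvability of finite systems of equations and inequations is then decidable, and a solution can be found. In particular we can test the equivalence of $u,v$ under any explicitly parametrized finite dimensional family of automorphisms.

\section{Homogeneous frames}

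Fix $\kappa>0$. A frame is {\it low} if its height is less than $\kappa$. Two low frames are {\it joined} if they are connected by moves through low frames.

In this section $R$ is graded by a frame $(x,y,z)$ with weights $\alpha=(a,b,c)\in\Delta$, $a\geq b\geq c$, and similarly for $n=2$. The symbol $\deg$ refers to this grading. We assume that $\deg u=\kappa$ and denote by $U$ the leading form of $u$. A frame $f$ is {\it homogeneous} if each $f_i$ is homogeneous of degree $\alpha_i$. If $f\sim_\alpha(x,y,z)$, then the leading forms of the $f_i$ make up a homogeneous frame $\bar f$, and $f\sim_w\bar f$ for all $w$ near $\alpha$.

A {\it direction} is a pair $\lambda=(f,w)$ with $f$ homogeneous and $w_i\geq0$ whenever $\alpha_i=0$. It is taken up to $\sim_w$, permutations preserving $\alpha$, and the changes $w\mapsto tw+t'\alpha$, $t>0$. We exclude $w\in\mathbb R\alpha$. The direction is {\it inner} if $w_i>0$ whenever $\alpha_i=0$. Put
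\[
\Phi(\lambda)=\deg_{f,w}U-\kappa|w|.
\]
The sign of $\Phi(\lambda)$ is that of $\deg_{f,w'}u-\kappa|w'|$ at $w'=\alpha+tw$, for small $t>0$. So $f$ is low if and only if it contains a direction with $\Phi<0$. By Lemma \ref{basic}, frames containing a common inner direction with $\Phi<0$ are joined. A direction is {\it neutral} if $\Phi=0$. If no homogeneous frame is low, we call $f$ {\it wide} when it has two neutral weights linearly independent modulo $\alpha$. This means that $Z(f)$ is two-dimensional.

\begin{proposition}\label{local}
Let $\lambda=(f,w)$ and $\lambda'=(g,w')$ be directions with $\Phi\leq0$.

{\rm(a)} If $\Phi(\lambda)<0$, then $\lambda'$ lies in a homogeneous frame joined to $f$.

{\rm(b)} Let $n=3$ and let no homogeneous frame be low. If $\alpha=(\frac12,\frac12,0)$, assume that $\lambda$ is inner. Then one of the following holds.

{\rm(i)} Some homogeneous frame contains $\lambda$ and $\lambda'$.

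{\rm(ii)} $\alpha$ is proportional to $(kj-1,j,1)$, where $k\geq2$, $j\geq1$ are integers and $kj\geq3$. The directions have weight $(-k,-1,0)$ in frames $(f_1,p,z)$ and $(g_1,q,z)$, where $q=p+\zeta z^j$, $\zeta\in K^*$, and $U$ is proportional to a power of $f_1z+p^k=g_1z+q^k$.

{\rm(iii)} There is a chain of wide homogeneous frames, the first containing $\lambda$ and the last $\lambda'$, in which consecutive frames contain a common inner neutral direction.
\end{proposition}

\begin{proof}
In (a) we may perturb $w$, and so take $\lambda$ inner.

{\it Case 1.} Assume that $\alpha>0$ and that, for some $j\geq1$, the systems $(f_1,\ldots,f_{n-1},f_n^j)$ and $(g_1,\ldots,g_{n-1},g_n^j)$ span the same space $W$, with $f_n=g_n=z$ if $j>1$. Up to scalars this always holds if $n=2$, $\alpha>0$, or $n=3$, $a<b+c$. Indeed, the only nonlinear monomial which can then occur in a homogeneous frame is a single power of the last variable.

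Choose a homogeneous basis $p_1,\ldots,p_n$ of $W$ adapted to both filtrations $\lambda,\lambda'$. Interpolating its weights linearly gives degree functions $\lambda_t$ on $K[W]$, $0\leq t\leq1$. Let $S(t)$ be the sum of the weights, and write $U=\sum_{r<j}z^rU_r$, $U_r\in K[W]$. The function
\[
\Phi(t)=\max_r\Bigl(\lambda_t(U_r)+\frac rj\lambda_t(z^j)\Bigr)+\kappa\Bigl(1-\frac1j\Bigr)\lambda_t(z^j)-\kappa S(t)
\]
is convex. If $j=1$, the frame $p$ contains all $\lambda_t$. If $j>1$, divide $[0,1]$ into closed intervals on each of which one $p_i$ is the heaviest in the expression of $z^j$. Replacing this $p_i$ by $z$ gives a homogeneous frame containing these $\lambda_t$, with $\Phi(\lambda_t)=\Phi(t)$. Adapted bases of one filtration have the same weights, so consecutive frames share a direction. In (a) we have $\Phi(t)<0$ for $t<1$, as required. In (b) we have $\Phi(t)\equiv0$. Then $\lambda_t(z^j)$ is affine if $j>1$, one interval suffices, and (i) holds.

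{\it Case 2.} If $\alpha=(1,0)$, every homogeneous frame contains every direction. This completes $n=2$, so we may use Theorem \ref{peak} below for $n=2$.

Let $\alpha=(1,0,0)$. Then $U=x^\kappa U_0(y,z)$. The homogeneous frames consist of a multiple of $x$ and a frame of $K[y,z]$, which is tame. The directions are the points of $K[y,z]$. Theorem \ref{peak}(ii) for $U_0$ gives (a). In (b), Theorem \ref{peak}(i) and Lemma \ref{lane} connect distinct $\lambda,\lambda'$ by nondegenerate segments of neutral directions. Two frames of $K[y,z]$ sharing a point with weights $(1,0)$ share all nearby points, so (iii) holds.

{\it Case 3.} Let $\alpha=(\frac12,\frac12,0)$. A homogeneous frame consists of a $K[z]$-basis of $K[z]x\oplus K[z]y$ and a linear polynomial in $z$, which we may take to be $z$. Inner directions, with $w_3=1$, are norms on $K(z)^2$ for the degree valuation, up to additive constants. They are the points of the Bruhat--Tits tree. Each $K(z)$-basis $(p_1,p_2)$ defines a line in this tree, any two points lie on such a line, and every edge lies on the line of a $K[z]$-basis \cite[II.1.1 and II.1.6]{Se}. The weights of a $K[z]$-basis adapted to a norm are its successive minima, so they depend only on the norm. On the line of $(p_1,p_2)$ the function
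\[
\Phi=\deg_{(p_1,p_2,z),w}U-\kappa(w_1+w_2+1-\deg_z\det(p_1,p_2))
\]
is convex. If $\lambda'$ is inner, we cover the segment from $\lambda$ to $\lambda'$ by frames and obtain (a), (i) or (iii). Otherwise we may take $w'=(-1,0,0)$, and $\ord_{g_1}U\geq\kappa$. Choose a basis adapted to $\lambda$ containing $g_1$, and let the weight of $g_1$ tend to $-\infty$. Along this ray $\Phi$ does not increase, and the ray ends on the line of $g$. Again we obtain (a) or (iii).

{\it Case 4.} Let $a\geq b+c$ and $a>b>0$. Put $B=K[y,z]$ and $N=\deg_xU$. Since $a\geq\frac12$,
\begin{equation}\label{count}
N\leq2\kappa.
\end{equation}
Up to scalars, a homogeneous frame consists of an element of $x+B_a$ and a homogeneous frame of $B$. If $f_1=g_1$, then Case 1 applies when $c>0$, and $f,g$ contain the same directions when $c=0$. This gives (a) or (i).

Add multiples of $\alpha$ to $w,w'$ so that $\max(w_2,w_3)=0$ if $c>0$, and $w_2=0$ if $c=0$, and likewise for $w'$. Let $s=w_1$, $s'=w_1'$, and let $\mu,\mu'$ be the restrictions of $\lambda,\lambda'$ to $B$. If $c=0$, they are multiples of $\deg_z$. If $c>0$, they are nonpositive multiples of $\ord_p,\ord_q$, where $p,q$ are entries of $f,g$. Extend $\mu,\mu'$ to the algebraic closure of $K(y,z)$.

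Let $V$ have degree $k$ in $x$, leading coefficient $V_k$ and roots $\xi_i$. Call $\mu(f_1(\xi_i))$ the distance of $\xi_i$ from $f$. For $\lambda_r=(f,(r,w_2,w_3))$ we have
\begin{equation}\label{roots}
\lambda_r(V)=\mu(V_k)+\sum_i\max(r,\mu(f_1(\xi_i))).
\end{equation}
A root is {\it inside} for $\lambda$ if its distance is $\leq s$, and {\it outside} otherwise. The same notation applies to $\lambda'$. We {\it slide} $\lambda$ by replacing it with $\lambda_r$, $r\geq s$. Once $r\geq\mu(e_1-f_1)$, the direction lies in $(e_1,f_2,f_3)$. In (a) we may slide either direction, provided that $\Phi<0$ at its new position.

{\it Step 1.} Let $\mu=\mu'=0$. This concerns only (b). Either (i) holds, or $s,s'<0$ and $f_1\neq g_1$. In the latter case $U$ is proportional to $(f_1g_1)^\kappa$ and $a=b+c$, so $c>0$. In a suitable frame of $B$ the difference $g_1-f_1$ is $yz$ or $z^j$, $j\geq2$. For $z^j$ the weight $(-j,0,-1)$ has $\Phi<0$, which is excluded. For $yz$ the frames $(f_1,y,z)$, $(g_1,y,z)$ are wide and share the weight $(0,1,-1)$, giving (iii).

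Next let $\mu\neq0$ and $\mu'=t\mu$, $t\in\{0,1\}$. We may take $g=(g_1,f_2,f_3)$. Put $r=\mu(g_1-f_1)$. If $s\geq r$ or $s'\geq tr$, one frame contains both directions. Otherwise let $k,k'$ count the roots of $U$ at $\mu$-distance $<r$ from $f,g$. These sets are disjoint, so $k+k'\leq2\kappa$. By (\ref{roots}),
\[
\Phi(\lambda_r)\leq\Phi(\lambda)+(k-\kappa)(r-s).
\]
If $t=1$, then also $\Phi(\lambda_r)\leq\Phi(\lambda')+(k'-\kappa)(r-s')$. If $t=0$, then $k'\geq\ord_{g_1}U\geq\kappa$. In (a) these inequalities give $\Phi(\lambda_r)<0$, and $\lambda_r$ lies in both frames. In (b) they give $k=k'=\kappa$ and $\Phi(\lambda_r)=0$, so (iii) holds.

{\it Step 2.} It remains to treat $c>0$, $\mu,\mu'\neq0$, with $p,q$ not proportional. Rescale so that $\mu(p)=-\deg p$, $\mu'(q)=-\deg q$. If $s\geq0$ or $s'\geq0$, we may take $f_1=g_1$. So let $s,s'<0$. Put
\[
\delta=s+s'+a,\qquad\varepsilon=\deg p+\deg q-b-c .
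\]
Either $p,q$ generate $B$ and $\varepsilon=0$, or $b=jc$, $j\geq2$, $p,q\in B_b$ and $\varepsilon=b-c$. For homogeneous $V$ define
\[
\sigma(V)=\lambda(V)+\lambda'(V)+\deg V.
\]
This is additive on products. On $B$ it is the degree of the part prime to $pq$, hence nonnegative. By (\ref{roots}), $\sigma(V)\geq\sigma(V_k)+k\delta$, with equality if and only if all roots are inside for both directions. The hypothesis gives
\begin{equation}\label{sigma}
\sigma(U)\leq\kappa(\delta-\varepsilon),
\end{equation}
with strict inequality in (a).

In (a), if $N\leq\kappa$, we slide $\lambda$ to $r=0$ and are done. In (b) we have $N\geq\kappa$, since $\Phi(f,(1,0,0))=N-\kappa$. If moreover $(N-\kappa)\delta\geq0$, then $\sigma(U_N)=0$ and all roots are inside for both directions. Their mean $\xi$ is also inside, and its denominator involves only $p,q$. Since $s,s'<0$, we get $\xi\in B_a$ and may take $f_1=g_1=x-\xi$. From now on $N>\kappa$ and $\delta<0$.

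Put $e(V)=\sigma(V)-(\delta-\varepsilon)\deg V$. Then $e(U)\leq0$, $e>0$ on nonconstant elements of $B$, and $e(V)\geq\sigma(V)-k\delta/2$ because $\deg V\geq k/2$. Let $V$ be squarefree with $k\geq2$. Its discriminant is invariant under translation of $x$, and has degree $2k-2$ and weight $k(k-1)$ in the coefficients. Hence
\begin{equation}\label{disc}
0\leq\sigma(\operatorname{disc}V)\leq(k-1)(2\sigma(V)-k\delta),
\end{equation}
and $e(V)\geq0$. By the product formula for the discriminant, equality on the right allows at most one root outside for each direction.

Let $\ell=Ax+C$ be irreducible, $\theta=\deg\ell\leq1$, with $A$ nonconstant and prime to $pq$. Then $\sigma(\ell)\geq\delta+\deg A$. Also $\lambda(\ell)\geq\mu(\ell|_{f_1=0})\geq-\theta$, and likewise for $\lambda'$, so $\sigma(\ell)\geq-\theta$. Since $1-\theta=b+c-\deg A$, a convex combination of these bounds gives
\begin{equation}\label{lin}
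\sigma(\ell)\geq\theta(\delta+2\deg A-b-c)\geq\theta(\delta-\varepsilon).
\end{equation}
Here we used that $\deg A\geq b$ if $p,q$ generate $B$, and $\deg A\geq c$ otherwise. Thus $e(\ell)\geq0$.

{\it Step 3.} Suppose that an irreducible factor of $U$ has $e<0$, as always happens in (a). It has the form $\ell=Ax+C$, with $2\sigma(\ell)<\delta$. Write $U=\ell^mV$, $\ell\nmid V$. As in (\ref{disc}), the resultant of $\ell$ and $V$ gives $0\leq\sigma(V)+(N-m)(\sigma(\ell)-\delta)$. By (\ref{count}) and $\sigma(\ell)\geq\delta$,
\[
\sigma(U)\geq\kappa\delta+(\kappa-m)(\delta-2\sigma(\ell)).
\]
So $m\geq\kappa$, and $m>\kappa$ in (a). In particular $\deg\ell\leq1$, and by (\ref{lin}) either $A$ is constant or it is divisible by $p$ or $q$.

If $p\mid A$, the root of $\ell$ has positive distance from $f$, and $N<2\kappa$. So $\Phi(\lambda_r)$ strictly decreases for $r\leq0$. This is impossible in (b), and in (a) we slide to $r=0$. The case $q\mid A$ is symmetric.

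If $A=1$, slide both directions just enough to lie in frames with first entry $\ell$. The slope of $\Phi$ along the way is at most $N-m-\kappa$. It is negative in (a), which finishes the proof of (a). In (b) it is zero, so $f$ is wide if $\lambda$ has actually moved, and likewise $g$. By Case 1 the new directions lie in a common frame with first entry $\ell$. This frame is wide, since $(-1,0,0)$ is neutral in it. We obtain (iii).

{\it Step 4.} Finally, in (b), let all irreducible factors of $U$ have $e=0$. Let $V$ be their product and $k=\deg_xV$.

If $k\geq2$, then $\varepsilon=0$, $a=b+c$, $V$ is monic in $x$, and equality holds throughout (\ref{disc}). So $V/(pq)^k$ is a monic polynomial in $x/(pq)$ with invertible discriminant over the degree zero part of $B[1/pq]$, which is $K$ or $K[t^{\pm1}]$. Connected \'etale covers of the punctured line are given by roots of $t$. Hence all roots of one irreducible factor have the same distance from $f$, and also from $g$. If they are inside for both directions, their mean gives (i). If no factor has this property, then $V$ is a product of two factors linear in $x$. One of them has multiplicity $\geq\kappa$ in $U$, and the last paragraph of Step 3 applies.

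If $k=1$, then $U$ is proportional to $\ell^N$, and $\deg\ell<1$. A constant $A$, or one divisible by $p$ or $q$, would give a low frame, as in Step 3. So equality holds in all the bounds leading to (\ref{lin}). Then $\deg A=c$, and we may take $A=z$ and $p,q\in B_b$, $b=jc$. Moreover $\ell|_{f_1=0}$ is proportional to a power of $p$, and $\lambda(\ell)=s=-\deg\ell$. The same holds for $g$ and $q$. This is (ii).
\end{proof}

We call the configuration (ii) a {\it bend of index $j$}. Note also that every homogeneous frame is obtained from $(x,y,z)$ by moves, by Lemma \ref{basic} and the descriptions in Cases 2--4.

\section{The main results}

\begin{theorem}\label{peak}
Let $n\leq3$ and let $f,g$ be tame frames.

{\rm(i)} They are connected by moves through frames of height at most $\max(h(f),h(g))$.

{\rm(ii)} If $h(f)<\kappa$, every point of $g$ at which $u$ has degree $\leq\kappa$ lies in a frame connected to $f$ by moves through frames of height $<\kappa$.
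\end{theorem}

\begin{proof}
We first prove (ii) under the assumption that there is a chain of moves from $f$ to $g$ with all heights $\leq\kappa$, by induction on its length. If $g$ is low, the conclusion is equivalent to $g$ being joined to $f$, by Lemma \ref{basic}(i). Let $g^-$ precede $g$. If both are low, there is nothing to prove. Otherwise Lemma \ref{lane} gives a common point $(g,\alpha)$ at which $u$ has degree exactly $\kappa$. By induction there is $f'\sim_\alpha g$ joined to $f$. Grade $R$ by $(g,\alpha)$. By convexity there are positive weights near $\alpha$ at which $u$ has degree $<\kappa$ in $f'$. So $f'$ is joined to $\bar f'$, which contains a direction with $\Phi<0$. If $\beta\in\Delta$, $\beta\neq\alpha$, and $\deg_{g,\beta}u\leq\kappa$, then $\Phi(g,\beta)\leq0$. Proposition \ref{local}(a) gives a frame joined to $f$ and containing $(g,\beta)$.

By Lemma \ref{basic}(ii) there is a chain from $f$ to $g$ whose largest height $\kappa$ is as small as possible. If $\kappa>\max(h(f),h(g))$, we have just shown that $f,g$ are joined, a contradiction. This proves (i), and (i) removes the extra assumption from (ii).
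\end{proof}

A tame frame is {\it minimal} if its height is the smallest possible.

\begin{corollary}\label{compute}
A minimal frame can be computed. If $n=3$, $g$ is minimal of positive height and $\alpha\in Z(g)$ is rational, one can find an inner neutral direction at $(g,\alpha)$ or show that there is none. If $\alpha>0$, the same is true for wide homogeneous frames.
\end{corollary}

\begin{proof}
Let $h(g)=\kappa>0$ and grade $R$ by $(g,\alpha)$, $\alpha\in Z(g)$ rational. If $g$ is not minimal, Theorem \ref{peak}(ii) gives a low frame $f\sim_\alpha g$, and $\bar f$ is low too. So we search for a low homogeneous frame and repeat. The process stops by Lemma \ref{basic}(ii).

All the properties in question depend only on the set of monomials of $U$ in the frame. If $\alpha>0$, the homogeneous frames form an explicit variety, and the search is effective. The case $\alpha=(1,0)$ is trivial, and $(1,0,0)$ reduces to $n=2$. Let $c=0<b$ and $D=\deg_zU$. We claim that frames of degree $\leq2D$ in $z$ suffice, both for $\Phi<0$ and for $\Phi\leq0$.

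If $a>b$, consider the weight $(s,0,1)$ in $(x+P(z)y^k,y,z)$ with $\deg_zP>D$. All roots of $U$ have distance $\deg_zP$ from this frame. So we can slide the direction into $g$ without increasing $\Phi$. If $a=b$, then $\Phi=D-\kappa$ at the vertex $(g,(0,0,1))$ of the tree, and $\Phi$ is convex with slopes in $\frac12\mathbb Z$. So a suitable point, if there is one, exists within distance $2D$. Its norm lies between $\deg_z-2D$ and $\deg_z$, and an adapted $K[z]$-basis has degree $\leq2D$.
\end{proof}

From now on $n=3$ and $\kappa$ is the minimal height. Let $\cM$ be the set of points $(f,w)$ with $f$ minimal and $w\in Z(f)$. By Theorem \ref{peak} and Lemma \ref{lane}, any two points of $\cM$ are connected by a {\it path}, that is, a finite sequence of segments lying in such sets $Z(f)$. If $\kappa>0$, Proposition \ref{local}(b) applies at every point of $\cM$, and a segment issuing from a point determines a neutral direction. Segments with the same direction overlap initially. Cancelling overlaps, we can make a path {\it reduced}: the two directions at each junction are different.

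For $\kappa>0$ there are three possibilities. We call $u$ {\it wide} if some minimal frame has two-dimensional $Z(f)$, {\it narrow} if it is not wide but $\cM$ has inner points, and {\it degenerate} if $\cM$ has no inner points.

\begin{proposition}\label{narrow}
Let $u$ be narrow. Then every non-inner point of $\cM$ has an inner neutral direction, and tame equivalence of $u$ with a narrow $v$ is decidable.
\end{proposition}

\begin{proof}
Follow a reduced path from an inner point. Alternative (iii) of Proposition \ref{local} is excluded. In alternative (i) the two directions are opposite, since the frame is not wide. The backward direction is inner, so in both (i) and (ii) the junction is an inner point. This proves the first statement. After permuting entries, the weights move along a straight line between consecutive bends.

We may now assume that the standard frame is minimal for $u$ and for $v$, and in each case has an optimal rational weight with all coordinates $\geq\eta>0$. Let $u=v(g)$ with $g$ tame, and connect the two corresponding points by a path.

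Call a bend {\it removable} if a tame automorphism fixing $u$ and the point of the bend sends one of its directions to the other. We may assume that the path is reduced and has no removable bends. To see this, append the segments one at a time, cancelling overlaps. If the new junction is a removable bend, apply the automorphism to the rest of the path and to $g$, and cancel further. This preserves $u=v(g)$. It happens finitely often, because a path through inner points has only finitely many points with the weights of a bend.

Suppose that a bend remains. The leading form of $u$ is constant inside a segment, and also across a straight junction, where we use the common frame. At a general point of the line $a+c=kb$, frames containing the point have proportional leading forms of their entries. So, up to scalars, the leading form is $(xz+y^k)^m$ along the whole open path. Here $k+1=1/b\leq1/\eta$ and $m\leq2\kappa$. Rescale the weights to $(k-\tau,1,\tau)$, and measure length by $\tau$.

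Apply Lemma \ref{root} with $X=xz$. An expansion at one point remains valid nearby in the same frame. Hence $\gamma$ is continuous along the path and convex between bends. Near the ends, the slope of $\gamma$ has absolute value at most $\gamma/\min(\tau,k-\tau)\leq1/\eta$.

Consider a bend of index $j$, say with $\tau=1/j$, in the frame $(x,y,z)=(f_1,p,z)$. Up to a scalar, $Q=x(z+\zeta_0)+C(y,z)$. If $\gamma<1/m$, all $u_l$ lie in $K[z]$. Then the triangular automorphism
\[
y\mapsto y'=y+\zeta(z+\zeta_0)^j,\qquad x\mapsto x-\frac{C(y',z)-C(y,z)}{z+\zeta_0},\qquad z\mapsto z
\]
fixes $u$ and removes the bend. So $\gamma\geq1/m$.

Choose $l$ for which $u_l$ has degree $d=(m-l)\gamma$. Let $H\neq0$ be the image of its leading form in $K[y,z^{\pm1}]$ under $x\mapsto-y^k/z$. By Lemma \ref{root}, $H$ is the same for both frames of the bend. On the two outgoing branches $\tau$ increases, and the degree of the respective $u_l$ has slopes $j(d-\ord_pH)$ and $j(d-\ord_qH)$. Since
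\[
\ord_pH+\ord_qH\leq\deg_yH\leq\frac{kj}{kj-1}\,d\leq\frac32d,
\]
the slope of $\gamma$ along the path jumps by at least $j\gamma/2\geq j/(2m)$. Thus the indices of all bends have sum at most $4m/\eta$.

This bounds the number of bends and gives a computable $\eta'>0$ below all normalized weights on the path. The group $G_w$ depends only on which inequalities $w(M)\leq w_i$ hold, $M$ a monomial. For $w\geq\eta'$ only finitely many of these can hold, and each changes at most once along a segment. So $g$ is given by a product of a computably bounded number of permutations and elements of groups $G_w$, $w\geq\eta'$. These groups are finite in number, finite dimensional and tame. We test all such products.
\end{proof}

\begin{proposition}\label{wide}
Let $u$ be wide. Then every point of $\cM$ lies in a wide frame, and tame equivalence of $u$ with a wide $v$ is decidable.
\end{proposition}

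\begin{proof}
{\it Step 1.} Let $f=(x,y,z)$ be wide. In the interior of $Z(f)$ the leading form of $u$ is proportional to $(xyz)^m$, $m=\kappa$. Call $f$ {\it normal} if $u$ has no monomial $(xyz)^mM/f_i$ with $M$ a monomial in the other two entries. Fix $w\in Z(f)$ {\it generic}, that is, with rationally independent coordinates. The highest such monomial is removed by a move $f_i\mapsto f_i+\zeta M$. This move changes only lower terms otherwise, and preserves all points of $Z(f)$. So finitely many moves lead to a normal frame containing $Z(f)$.

If $f\sim_wg$ are both normal, then up to scalars $g_i=f_i+$ lower terms. The highest ratio $M/f_i$ among these terms would contradict normality, so there are none. A normal frame up to scalars and permutations will be called a {\it cell}. We have shown that each wide frame determines a cell, and that frames sharing a generic point of $\cM$ determine the same cell.

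{\it Step 2.} A {\it wall} of a cell is a side $I$ of $Z(f)$, on the line $a=\frac12$ after a permutation, along which the leading form is proportional to $(xx')^m$, $x'=x+\zeta yz$, $\zeta\neq0$. (In this proof $a,b,c$ are the weights of $x,y,z$, in any order of size.) Then $a\leq\frac12$ on $Z(f)$. A cell has at most three walls. The frame $(x',y,z)$ is wide, and its cell is the {\it neighbour} across $I$. The normalizing moves do not change the leading forms of the entries at general points of $I$. So the neighbour has a wall containing $I$, across which lies the original cell. By symmetry these two walls coincide.

Let wide frames $f,g$ share a segment of inner points of $\cM$, and grade $R$ at a general point of it. The Laurent monomials of degree zero form a cyclic group. If some homogeneous frame contains generic neutral directions of both $f$ and $\bar g$, the cells coincide. Otherwise, by Case 1 of Proposition \ref{local}, we have $\bar g=(x+\zeta M,y,z)$ up to scalars and permutation, with $M$ a nonlinear monomial. Both directions make the first entry lighter than $M$. So $U=(xyz)^mP(x/M)$ for a polynomial $P$, and $(x+\zeta M)^m$ divides $U$. This forces $M=yz$ and $\deg P=m$. The cells are then neighbours.

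Now follow any path in $\cM$ starting in a cell. Suppose that the start of a segment lies in a cell reached by crossing walls. Apply Proposition \ref{local}(b) to a generic neutral direction of this cell and the direction of the segment, grading by the frame of the segment. A bend is impossible, since the leading form in the first direction is a monomial. In (i) and (iii) we get a wide homogeneous frame containing the segment, and its cell is reached by crossing walls. This proves the first statement. Ending the path at a generic point, we see that any two cells are connected by crossing walls.

{\it Step 3.} Apply Lemma \ref{root} in a cell, with $X=xyz$. By uniqueness, the same expansion (\ref{exp}) serves in the interior of $Z(f)$ and in the interior of each wall. So $\gamma$ is a convex piecewise linear function on $Z(f)$, and $\gamma<1$ at these points. The two cells at a wall $I$ give the same function on $I$. Let $\Gamma=\min_I\gamma$.

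If $\Gamma\leq0$, no $u_l$ involves $x$. Up to a scalar $Q=x^2+Px+P'$, with $P,P'\in K[y,z]$. The involution $x\mapsto-x-P$ fixes $u$ and exchanges the two cells. We call such a wall {\it symmetric}.

Let $\Gamma>0$. If the minimum is attained only at an end of $I$ with a zero weight, let $s>0$ be the slope of $\gamma|_I$ there with respect to that weight. Otherwise put $s=0$. The {\it rank} of $I$ is $(\Gamma,s)$, ordered lexicographically. We claim that {\it in one of the two cells at $I$, all other walls have greater rank than $I$}. Such a cell will be called {\it upper} for $I$.

Put $d=\frac12-a\geq0$. At a general point of a linear piece of $\gamma|_I$, choose $l$ attaining the maximum in the definition of $\gamma$. The leading forms of $u_l$ in the two cells are congruent modulo $xx'$ and not divisible by $xx'$. Hence either the first is not divisible by $x$, or the second is not divisible by $x'$. Their monomials have the form $x^ny^{p-n}z^{q-n}$, respectively with $x'$ in place of $x$, for fixed $p,q$. Divide the exponents by $m-l$. Then the piece is $pb+qc$, and on the two cells
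\begin{equation}\label{minorant}
\gamma\geq pb+qc-2n_1d,\qquad\gamma\geq pb+qc-2n_2d,
\end{equation}
where $0\leq n_i\leq\min(p,q)$ and $n_1n_2=0$. Recall that $b+c=\frac12+d$.

If $s=0$, we show that $\gamma\geq\Gamma+\eta d$ on one of the cells, for some $\eta>0$. There are three cases.

If the minimum is attained on a piece with $p=q$, use the cell with $n_i=0$.

If it is attained only at a break point, take the convex combination of (\ref{minorant}) for the two adjacent pieces in which $b$ and $c$ get the same coefficient $P$. The combined coefficients satisfy $n_1+n_2<P$, and $\gamma\geq\Gamma+(P-2n_i)d$. One of the cells has $2n_i<P$.

If it is attained only at an inner end of $I$, say at the largest value $c_0$ of $c$, then $p>q$ on the adjacent piece. Use the cell with $n_i=0$. As $\Gamma<1$, the wall ends because a monomial $x^iy^jz^l$ of $Q$ with $l>j$ reaches degree $1$. Here $i\leq1$, and $l\geq2$ if $(i,j)=(1,0)$. This monomial has degree $\leq1$ on the cell, so $c-c_0\leq(i-j)d/(l-j)\leq d/2$. Hence $\gamma\geq\Gamma+pd-(p-q)(c-c_0)\geq\Gamma+pd/2$.

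On the other two walls $d=c$ and $d=b$, respectively. So their ranks exceed $(\Gamma,0)$.

If $s>0$, let the minimum be at $c=0$. Then $\Gamma=p/2>0$ and $s=q-p$. On the cell with $n_i=0$ we have $\gamma\geq\Gamma+pd+sc$. This is $\Gamma+(p+s)c$ on the wall $b=\frac12$, and at least $\Gamma+s/2$ on the wall $c=\frac12$. The claim follows.

{\it Step 4.} The ranks are well ordered. Indeed, $s\in\frac1{m!}\mathbb N$. Also $\Gamma$ is the minimum of the larger of two linear pieces on an interval cut out by at most two monomials of $Q$. It is nondecreasing in all their exponents, and Dickson's lemma applies. By K\"onig's lemma, only finitely many cells are reached from a given one by crossing nonsymmetric walls of strictly decreasing ranks. We compute them, for $u$ and for $v$, starting from a normal frame of each.

Let $u,v$ be tamely equivalent. Take a shortest sequence of neighbouring cells from the initial cell of $u$ to a cell in which $u$ is expressed by the initial normal form of $v$. It crosses no wall twice in succession. It crosses no symmetric wall, since the involution would shorten it. If after some crossing we are in an upper cell, the next wall has greater rank. The present cell is then not upper for that wall, so the next cell is. Therefore the ranks strictly decrease up to some cell and strictly increase after it. So $u,v$ are tamely equivalent if and only if their two finite lists contain polynomials which agree up to scaling and permuting the variables.
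\end{proof}

\begin{proposition}\label{degenerate}
For $K=\overline{\mathbb Q}$, tame equivalence of degenerate polynomials is decidable.
\end{proposition}

\begin{proof}
Consider the largest weight $a$ as a function on $\cM$. At a point with weights $(1,0,0)$ there is at most one neutral direction, by Case 2 of Proposition \ref{local}. At $(a,b,0)$, $a>b>0$, a neutral direction which lowers $a$ corresponds to a factor $(x+P)^\kappa$ of $U$, $P\in B_a$. It is unique because $N<2\kappa$. So $a$ has no interior local maximum on a reduced path, and $\cM$ has at most one point at which $a$ cannot be lowered. We find it by lowering $a$ as long as possible. The frame has to change only at $(1,0,0)$, where we minimize the height of $U_0$, and at integer values of $a/b$. Do this for $u$ and $v$. The resulting weights $\alpha$ must agree, and the problem becomes that of finding a tame $\varphi$ with $\varphi u=v$, knowing that if one exists, it lies in $G_\alpha$.

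{\it Case 1.} Let $a>b$. Then $\varphi x=\zeta x+P(y,z)$, and $\varphi$ restricts to an automorphism $\psi$ of $K[y,z]$. All such automorphisms are tame. Write
\[
u=\sum_{i=0}^Na_i(x+\rho)^i,\qquad v=\sum_{i=0}^Nb_i(x+\rho')^i,
\]
with $a_i,b_i,\rho,\rho'\in K(y,z)$ and $a_{N-1}=b_{N-1}=0$. Then $\varphi u=v$ means that $\zeta^i\psi a_i=b_i$ for all $i$ and $P=\zeta\rho'-\psi\rho$. It suffices to bound the degree of $\psi$.

If $b=0$, the minimal height of $a_N=U_0$ exceeds $\kappa$, and Lemma \ref{plane} applies. If $b>0$, then $\psi z$ is linear in $z$ and $\psi y=\zeta'y+S(z)$. If some $a_i$ involves $y$, the second highest coefficient of its numerator or denominator bounds $\deg S$. Otherwise $a_N\in K[z]$ and $a_N\rho\in K[y,z]$. Changing $S$ by a multiple of $\psi a_N$ then changes $\psi\rho$ by a polynomial, so we may reduce $S$ modulo $\psi a_N$.

{\it Case 2.} Let $a=b$. Then $\varphi z$ is linear in $z$, and $\varphi$ is affine in $x,y$ with a matrix $g\in GL_2(K[z])$. All such automorphisms are tame. The binary form $U$ has degree $2\kappa$ and no linear factor of multiplicity $>\kappa$ over $\overline{K(z)}$, since such a factor would be defined over $K(z)$ and give a low frame. In particular $U_x,U_y$ are linearly independent over $K(z)$. So a bound for the degree of $g$ bounds the translation part, by the component of degree $2\kappa-1$.

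Let $q$ be the primitive squarefree part of $U$ over $K[z]$. It is sent to a constant multiple of the corresponding form $q'$ for $v$. Extend $\deg_z$ to the linear factors $L_i$ of $q$ over $\overline{K(z)}$, taken after the substitution for $z$. By Gauss's lemma $\sum\deg_zgL_i$ is bounded above. Since $\det g$ is constant, each $\deg_zgL_i+\deg_zgL_j$, $i\neq j$, is bounded below. These bounds are computable and independent of the substitution. If there are at least three factors, they bound $g$.

Otherwise $q$ is quadratic, with discriminant $D$, and $U\in K[z]q^\kappa$. If $D$ is a square, the primitive linear factors of $q$ go to constant multiples of those of $q'$. If $\deg D$ is odd, the two conjugate factors $gL_i$ have the same degree. In both cases $g$ is bounded. So let $D$ be a nonsquare of even degree. It has at least two distinct roots, which leaves finitely many possibilities for $\varphi z$. We may assume that $\varphi z=z$ and that $q,q'$ split over the same field $E=K(z,\sqrt D)$.

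Let $L,\bar L$ be conjugate factors of $q$. There is a unique $\tau\in E$ such that
\[
u=\sum u_{ij}(L+\tau)^i(\bar L+\bar\tau)^j,\qquad u_{\kappa,\kappa-1}=u_{\kappa-1,\kappa}=0.
\]
Define $L',\tau',v_{ij}$ for $v$ in the same way, trying both choices of $L'$. We need $s\in E^*$ such that $\varphi(L+\tau)=s(L'+\tau')$. With $\Lambda=L(K[z]^2)$ and $\Lambda'=L'(K[z]^2)$, the conditions on $s$ are
\begin{equation}\label{pell}
u_{ij}s^i\bar s^j=v_{ij}\quad\text{for all }i,j,\qquad s(\Lambda'+\tau')=\Lambda+\tau.
\end{equation}
The norm $s\bar s$ has finitely many possible values, and we fix one. If $u_{ij}\neq0$ for some $i\neq j$, there are finitely many $s$ to check. Otherwise only the last condition still depends on $s$.

Let $\mathcal O$ be the integral closure of $K[z]$ in $E$. The last condition determines the fractional ideal $s\mathcal O$. So the divisor of $s$ is $D_0+kD_\infty$, $k\in\mathbb Z$, where $D_0$ is a known divisor of degree zero and $D_\infty$ is the difference of the two places at infinity. One can test whether a divisor is principal and find its function \cite{He}. The N\'eron--Tate height $\hat h$ on a hyperelliptic Jacobian over a number field can be computed to any precision \cite{Ho}. It is quadratic and vanishes exactly on torsion. Hence we either find that $\hat h(D_\infty)>0$ or find the order of the class of $D_\infty$. In the first case $k^2=\hat h(D_0)/\hat h(D_\infty)$, and again there are finitely many $s$ to check.

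In the second case the candidates, if any, are $s=\pm s_0\omega^k$, $k\in\mathbb Z$, with a computable $s_0$ and a unit $\omega\in\mathcal O$ of norm $1$. Choose $0\neq d\in K[z]$ such that $\Lambda$ and $s_0\Lambda'$ contain $d\mathcal O$ and lie, together with $\tau$ and $s_0\tau'$, in $d^{-1}\mathcal O$. Then (\ref{pell}) asks whether a power of $\omega$ maps one given affine subspace of the finite dimensional space $d^{-1}\mathcal O/d\mathcal O$ onto another. In Pl\"ucker coordinates it asks whether $A^ke'$ is proportional to $e$, for a given invertible matrix $A$ and vectors $e,e'$. Restrict $A$ to the span $W$ of the vectors $A^ke'$. We must have $e=A'e'$ for an invertible $A'\in K[A|_W]$, which is unique. The question becomes whether $(\operatorname{Ad}A)^k=\operatorname{Ad}A'$ on $\operatorname{End}W$. By the theorem of Kannan and Lipton \cite{KL}, it is decidable whether one rational matrix is a power of another. Restriction of scalars extends this to number fields.
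\end{proof}

\begin{theorem}\label{main}
There is an algorithm which, given $u,v\in\overline{\mathbb Q}[x,y,z]$, finds a tame automorphism $\varphi$ with $\varphi u=v$ or reports that none exists.
\end{theorem}

\begin{proof}
Constants are handled trivially. By Corollary \ref{compute} we bring $u$ and $v$ to minimal frames. Their heights must be equal, say to $\kappa$.

Let $\kappa=0$. A frame has height $0$ exactly when $u$ is a polynomial in two of its entries. Consecutive frames along a path in $\cM$ share a point at which $u$ has degree $0$. The subalgebra of elements of degree $0$ contains $u$ and is generated by the entries of weight $0$ of either frame. So the two expressions of $u$ are equivalent as polynomials in two variables. Hence $u,v$ are tamely equivalent if and only if they are equivalent in two variables, which is decidable by \cite{MSY}.

Let $\kappa>0$. By the first statements of Propositions \ref{narrow} and \ref{wide}, the searches in Corollary \ref{compute} determine whether $u$ and $v$ are degenerate, narrow or wide. They also supply an inner point or a wide frame when there is one. The types must agree, and then Proposition \ref{narrow}, \ref{wide} or \ref{degenerate} decides the equivalence. If the answer is positive, $\varphi$ is found by enumerating tame automorphisms.
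\end{proof}

\section{Applications to coordinates}

The case $\kappa=0$ uses no arithmetic, so we obtain the following.

\begin{corollary}
Over any constructive algebraically closed field of characteristic $0$, one can compute the least number of variables on which a tame image of a given $u\in K[x,y,z]$ depends, and decide whether $u$ is a coordinate of a tame automorphism.
\end{corollary}

\begin{proof}
If the minimal height is positive, three variables are needed. Otherwise the proof of Theorem \ref{main} reduces both questions to two variables. There a nonconstant polynomial is equivalent to a polynomial in one variable if and only if its minimal height is $0$. It is a coordinate if and only if that polynomial is linear.
\end{proof}

\begin{remark}
The Nagata coordinate $u=y+z(xz+y^2)$ has height $\frac23$, attained at $\alpha=(\frac23,\frac13,0)$. Up to scalars and a translation of $z$, the homogeneous frames are $(x',y,z)$ with $x'=x+P(z)y^2$. In such a frame $U=x'z^2+y^2(z-z^2P)$, and its degree is at least $\max(w_1,2w_2)+w_3\geq\frac23|w|$. By Theorem \ref{peak} the height $\frac23$ is minimal. So the first step of our algorithm recovers the wildness of this coordinate \cite{UY} and of the Nagata automorphism \cite{SU}.
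\end{remark}

\end{document}
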